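\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\od}{\overline D}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nowhere strongly regular]{A normal uniform algebra that is\\ nowhere strongly regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact planar set $K$ is constructed for which $R(K)$ is normal and has no nonzero bounded point derivations, yet is strongly regular at no point of $K$. This strengthens a theorem of Alexander Izzo, in whose examples strong regularity fails only on a subset of the unit circle. By deleting further discs, any nonempty closed subset of $K$ can be made the exact set where strong regularity fails. The construction also gives a compact set $X$ in $\C^2$ such that $R(X)$ is normal, every point is a peak point, and $R(X)$ is nowhere strongly regular. From this we obtain a normal uniform algebra for which every point is both a peak point and the hull of a strictly decreasing one-parameter family of closed ideals.
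\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how far a normal uniform algebra can be from being strongly regular. (Terminology and notation are explained in Section~\ref{notation}.) In 1992 Joel Feinstein \cite[p.~298]{F} asked whether a normal uniform algebra has to be strongly regular at each of its peak points. Alexander Izzo \cite{I1} showed that it does not. He found a compact subset $K$ of the closed unit disc such that $R(K)$ is normal and strongly regular everywhere except at the peak point $1$, and another for which strong regularity fails on a subset of the unit circle of nearly full length \cite[Theorems~1.4 and~1.5]{I1}. Both algebras are strongly regular at all points off the circle. The following question remains.

\begin{question}
Must a normal uniform algebra be strongly regular at some point?
\end{question}

Our main result is that the answer is no, even for $R(K)$.

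\begin{theorem}\label{short}
For a suitable compact planar set $K$, the algebra $R(K)$ is normal and is strongly regular at no point of $K$.
\end{theorem}

Thus strong regularity can fail simultaneously at all peak points and all nonpeak points. The failure is moreover uniform, and it is not caused by point derivations. In the precise statement, $D$ is the open unit disc and $r(\Delta)$ is the radius of a disc $\Delta$.

\begin{theorem}\label{main}
Let $0<r<1$. There are open discs $D_1,D_2,\ldots$, with pairwise disjoint closures contained in $D$ and with $\sum r(D_k)<r$, such that the set $K=\od\sm\bigcup D_k$ has the following properties.
\begin{enumerate}
\item[(i)] $R(K)$ is normal.
\item[(ii)] $\|(z-x)-f\|_K\geq 1-r$ for every $x\in K$ and every $f\in J_x$.
\item[(iii)] $R(K)$ has no nonzero bounded point derivations.
\item[(iv)] For every $x\in K$, the ideal $\ol{J_x}$ contains no power of $M_x$ and has infinite codimension.
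\end{enumerate}
\end{theorem}

Feinstein and Matthew Heath \cite[Question~5.8]{FH1} asked whether a regular $R(K)$ without nonzero bounded point derivations can fail to be strongly regular. Izzo's examples show that it can, and Theorem~\ref{main} shows that it can do so at every point. In later work, Feinstein and Izzo \cite{FI} called a uniform algebra \emph{weakly strongly regular at $x$} if $\ol{J_x}$ contains a power of $M_x$, and showed that the least such power can be prescribed at one point of a normal $R(K)$ that is strongly regular elsewhere. By (iv), our algebra does not have even this weaker property at any point.

We can also prescribe the set on which strong regularity fails. For a compact set $Q\subset\od$, a point $\lambda\in Q\cap\partial D$, and $\rho\geq0$, we follow \cite{I1} in writing $I^\lambda_\rho$ for the closed ideal of $R(Q)$ generated by $(z-\lambda)\exp[\rho(z+\lambda)/(z-\lambda)]$.

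\begin{theorem}\label{prescribed}
Let $0<r<1$, and let $\Lambda$ be a closed, nowhere dense subset of the circle $\partial D$. The set $K$ in Theorem~\ref{main} can be chosen to have the following further property. For every nonempty closed set $E\subset K$ there is a set $K_E$ with $E\subset K_E\subset K$, obtained from $\od$ by deleting open discs whose radii have sum less than $r$, such that:
\begin{enumerate}
\item[(i)] $R(K_E)$ is normal.
\item[(ii)] $R(K_E)$ is strongly regular at a point $x\in K_E$ if and only if $x\notin E$.
\item[(iii)] In $R(K_E)$ we have $I^\lambda_{\rho_1}\supsetneq I^\lambda_{\rho_2}$ whenever $\lambda\in E\cap\Lambda$ and $0\leq\rho_1<\rho_2$.
\end{enumerate}
\end{theorem}

Note that $K$ contains $\partial D$. The case $E=\Lambda=\{1\}$ is \cite[Theorem~1.4]{I1}. Taking $E=\partial D$ and $\Lambda$ a Cantor set of nearly full length gives \cite[Theorem~1.5]{I1}, with strong regularity now failing on the entire circle.

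Izzo also obtained normal uniform algebras for which every point is a peak point and there are chains of closed primary ideals at one point, or at uncountably many points \cite[Theorems~1.6 and~1.7]{I1}. Here too the exceptional set can be the whole space.

\begin{theorem}\label{C2}
There is a compact set $X\subset\C^2$ such that $R(X)$ is normal, each point of $X$ is a peak point for $R(X)$, and $R(X)$ is strongly regular at no point of $X$.
\end{theorem}

\begin{theorem}\label{chains}
There is a normal uniform algebra on a compact metrizable space $Y$ such that each $y\in Y$ is a peak point and each $M_y$ contains closed primary ideals $H^y_P$, indexed by the subsets $P$ of $\Z_+$, with $H^y_P\supset H^y_{P'}$ if and only if $P\subset P'$. In particular, every maximal ideal contains a strictly decreasing family of closed primary ideals indexed by $[0,\infty)$.
\end{theorem}

In Theorem~\ref{C2} one cannot replace $\C^2$ by $\C$, because of Bishop's peak point criterion. We do not know whether a normal $R(K)$ with $K$ planar can have a chain as in Theorem~\ref{chains} at every point.

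We take from \cite[Lemma~5.1]{I1} the idea of detecting a primary ideal by integrating over the boundary of the cheese against a function with an isolated singularity. There the function is explicit, and the deleted discs have to be very small in terms of their distance from the singularity. That cannot be arranged for every point of $K$ at once. Instead we start with $z^{-2}$, which represents the functional $f\mapsto f'(0)$, and use Runge's method of pushing poles to move its singularity along the branches of a tree that reaches every point of $K$. At each stage only finitely many functions are present, so the next discs can be made small with respect to all of them. The difficulty is that normality ties the discs of one stage to those of the next. We deal with this by fixing a bound for the sum of the radii of the discs needed for normality one stage before the discs themselves are chosen.

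Several other ingredients are adapted from earlier work. Normality comes from an infinite product of the kind used by Thomas K\"orner \cite{Ko} in his simplification of Robert McKissick's example \cite{McK}. (That a normal $R(K)$ can be obtained using discs with disjoint closures was shown by Feinstein and Heath \cite{FH2}.) The removal of bounded point derivations by deleting many small discs goes back to John Wermer \cite{W1}. To make all points peak points we adjoin roots and average over fibers, as Brian Cole did \cite{Cole}. We adjoin only one root at each stage, and, in the spirit of Richard Basener's example \cite{Ba}, we make its modulus approximate a function of $z$ with strictly concave logarithm. Combining infinitely many roots into one function by a rapidly convergent series is a device found in \cite{W2}; compare also \cite{CGI}.

Sections~\ref{notation} and~\ref{prelim} contain definitions and known results. Section~\ref{deleting} gives two lemmas on deleting discs, which are used for the construction in Section~\ref{construction}. Theorems~\ref{main} and~\ref{prescribed}, and with them Theorem~\ref{short}, are proved in Section~\ref{proofs}. Theorems~\ref{C2} and~\ref{chains} are proved in Section~\ref{peak}.

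\section{Notation and Terminology}\label{notation}

We write $D(a,t)$ and $\od(a,t)$ for the open and closed discs with center $a$ and radius $t$, $Q^\circ$ for the interior of $Q$, $\Z_+$ for the positive integers, $dA$ for area measure, and $\|f\|_Q$ for the supremum of $|f|$ on $Q$.

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed, unital, point-separating algebra $A$ of continuous complex functions on $X$. For compact $X\subset\C^n$, the closure of the rational functions whose denominators have no zeros on $X$ is denoted by $R(X)$. For $x\in X$, the ideal $M_x$ consists of the functions in $A$ vanishing at $x$, and the ideal $J_x$ consists of those vanishing on a neighborhood of $x$. The algebra is \emph{strongly regular at $x$} when $\ol{J_x}=M_x$. An ideal is \emph{primary} when exactly one maximal ideal contains it.

The algebra $A$ is \emph{natural} if each of its characters is evaluation at a point of $X$; this always holds for $R(K)$ with $K$ planar. A natural algebra is \emph{normal} if, given two disjoint closed sets, it contains a function equal to $0$ on one and to $1$ on the other. A normal algebra contains partitions of unity subordinate to finite open covers. To show that a natural algebra is normal it is enough to check that
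\begin{equation}\label{sep}
\text{whenever $x\neq y$, there is $f\in J_x$ with $f(y)\neq0$.}
\end{equation}
Indeed, finite products of such functions separate points from closed sets, so the algebra is regular, and hence normal \cite[Theorem~27.2]{S}.

A point $x$ is a \emph{peak point} if some $f\in A$ has $f(x)=1$ and $|f|<1$ elsewhere. When $X$ is metrizable, this holds if and only if the point mass is the only probability measure representing evaluation at $x$ \cite[Section~II.11]{G}. A \emph{bounded point derivation} at $x$ is a bounded linear functional $d$ with $d(fg)=d(f)g(x)+f(x)d(g)$. There is no nonzero one exactly when $\ol{M_x^2}=M_x$ \cite[p.~64]{Br}. On $R(K)$, such a $d$ satisfies $d(f)=d(z)f'(x)$ for rational $f$.

\section{Preliminaries}\label{prelim}

The first four results below are due to Izzo and are needed only for Theorem~\ref{prescribed}. The first two are \cite[Theorem~1.2 and Lemma~5.2]{I2}, and the next two are \cite[Theorem~4.1 and Lemma~5.1]{I1}. In the first and fourth we have made an affine change of variable.

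\begin{theorem}\label{sharper}
From any closed disc one can delete a sequence of open discs, with arbitrarily small sum of radii, so that $R(Q)$ is strongly regular at every point of the remaining set $Q$.
\end{theorem}

\begin{lemma}\label{subset}
If $Q'\subset Q$ are compact planar sets and $R(Q)$ is strongly regular at $x\in Q'$, then so is $R(Q')$.
\end{lemma}

\begin{theorem}\label{local}
A normal uniform algebra $A$ is strongly regular at $x$ provided that, for some closed neighborhood $N$ of $x$, the uniform closure of $A|N$ is strongly regular at $x$.
\end{theorem}

\begin{lemma}\label{inner}
Let $\lambda\in\partial D$, and let $\{\Delta_k\}$ be open discs, each at positive distance from $\lambda$, with $\sum r(\Delta_k)\exp(\nu/\dist(\lambda,\Delta_k))<\infty$ for all $\nu>0$. Then $I^\lambda_{\rho_1}\supsetneq I^\lambda_{\rho_2}$ in $R(\od\sm\bigcup\Delta_k)$ whenever $0\leq\rho_1<\rho_2$.
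\end{lemma}

We also use the Behnke--Stein form of Runge's theorem \cite[Theorem~25.5]{Fo}: if $\Omega$ is an open subset of a connected noncompact Riemann surface and the complement of $\Omega$ has no compact component, then each holomorphic function on $\Omega$ is a locally uniform limit of functions holomorphic on the whole surface. It has the following familiar consequence.

\begin{lemma}\label{push}
Let $U$ be a connected open subset of a connected noncompact Riemann surface $S$, let $p\in U$, and let $F$ be holomorphic on $S$ off a finite subset of $U$. Then on each compact subset of $S\sm U$, the function $F$ is a uniform limit of functions holomorphic on $S\sm\{p\}$.
\end{lemma}

\begin{proof}
Let $T$ be the union of $\{p\}$ and finitely many arcs in $U$ joining the singularities of $F$ to $p$. Each component of $T\sm\{p\}$ has $p$ in its closure and so is noncompact. Apply Runge's theorem to the open subset $S\sm T$ of the surface $S\sm\{p\}$.
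\end{proof}

\section{Two ways of deleting discs}\label{deleting}

By a \emph{finite cheese} we mean a set $Q$ obtained from $\od$ by deleting finitely many open discs whose closures are pairwise disjoint and lie in $D$. Its interior is connected. A \emph{grid of order $n$} is obtained by fixing $b\in\C$ and taking the union of those lines
\[
\{\re(z-b)=k2^{-n}\},\qquad \{\im(z-b)=k2^{-n}\}\qquad(k\in\Z)
\]
that meet $\od$. If $\Gamma$ is such a grid, then $Q^\circ\sm\Gamma$ is dense in $Q$ and has finitely many components, each of diameter at most $\sqrt2\,2^{-n}$.

A finite family of open discs is \emph{admissible for $(Q,\Gamma)$} if the closures of the discs are pairwise disjoint and lie in $Q^\circ\sm\Gamma$. Deleting such a family from $Q$ leaves a finite cheese. We call $\Gamma$ \emph{$\delta$-transverse} to $Q$ if, wherever a line of $\Gamma$ meets a circle of $\partial Q$, the sine of the angle between them exceeds $2\delta$.

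For a line $\ell=\{\re z=t\}$ put $\zeta_\ell(z)=z-t$, and for $\ell=\{\im z=t\}$ put $\zeta_\ell(z)=-iz-t$. Thus $\re\zeta_\ell$ is the signed distance from $\ell$. For $0<\delta<1/2$ set
\[
\beta(\delta)=\sup\bigl\{|1+e^\zeta|^{-1}:\dist\bigl(\zeta,\pi i(2\Z+1)\bigr)\geq\delta\bigr\}.
\]
Then $1\leq\beta(\delta)<\infty$. The essential feature of the next lemma is that the bound in (a) does not depend on $\gamma$.

\begin{lemma}\label{lines}
Let $Q$ be a finite cheese and $0<\delta<1/2$. Let $\Gamma$ be a grid with $m$ lines that is $\delta$-transverse to $Q$, and let $\Gamma'$ be a grid having no line in common with $\Gamma$. Let $O$ be a neighborhood of $\Gamma\cap Q$ in $Q$, and let $h,\gamma>0$. Then there is a family $\sD$, admissible for $(Q,\Gamma')$, of discs with closures in $O$ and with sum of radii at most $m\delta$, such that the following holds for $Q'=Q\sm\bigcup\sD$. For each line $\ell$ of $\Gamma$ there is $g_\ell\in R(Q')$ with
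\begin{enumerate}
\item[(a)] $|g_\ell|\leq\beta(\delta)$ and $|1-g_\ell|\leq\beta(\delta)$ on $Q'$,
\item[(b)] $|g_\ell|\leq\gamma$ where $\re\zeta_\ell\geq h$, and $|1-g_\ell|\leq\gamma$ where $\re\zeta_\ell\leq-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $g_\ell=1/(1+e^{N\zeta_\ell})$ for a suitable large integer $N$. Since $1-g_\ell=1/(1+e^{-N\zeta_\ell})$, condition (b) holds for all large $N$. The poles of $g_\ell$ lie on $\ell$ and are spaced $2\pi/N$ apart.

Let $Z_\ell$ be the union of $\partial Q$, $\Gamma'$, and the lines of $\Gamma$ other than $\ell$. The set $\ell\cap Z_\ell$ is finite, and every crossing of $\ell$ by a line or circle of $Z_\ell$ is at an angle with sine greater than $2\delta$. Hence there is $c>0$ such that
\[
\dist(a,Z_\ell)\geq\min\{c,\,2\delta\dist(a,\ell\cap Z_\ell)\}\qquad(a\in\ell)
\]
for each $\ell$. The finitely many numbers $\zeta_\ell(u)$, $u\in\ell\cap Z_\ell$, are purely imaginary. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $N$ for which all the numbers $e^{N\zeta_\ell(u)}$ have positive real part. For such $N$, each pole $a$ of $g_\ell$ is at distance more than $\pi/(2N)$ from $\ell\cap Z_\ell$. If $N$ is large, it follows that
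\begin{equation}\label{far}
\dist(a,Z_\ell)>2\delta/N.
\end{equation}

Let $\sD$ consist of the discs $D(a,\delta/N)$ with $a\in Q$ a pole of some $g_\ell$. By \eqref{far} and the spacing of the poles, $\sD$ is admissible for $(Q,\Gamma')$. For large $N$ the closures of the discs lie in $O$, and each line carries at most $N/\pi+1\leq N$ of them, so the radii have sum at most $m\delta$. By \eqref{far}, poles outside $Q$ are at distance more than $\delta/N$ from $Q$. Thus all poles are at distance at least $\delta/N$ from $Q'$. This gives (a), and $g_\ell\in R(Q')$ by Runge's theorem.
\end{proof}

\begin{lemma}\label{lattice}
Let $Q$ be a finite cheese, $\Gamma$ a grid, $G\subset D$ an open set whose boundary has area zero, and $\eta,\tau>0$. Then there are a family $\sE$ admissible for $(Q,\Gamma)$, a polynomial $q$, and an integer $d\geq2$ such that the following hold for $Q'=Q\sm\bigcup\sE$.
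\begin{enumerate}
\item[(a)] The discs of $\sE$ have centers in $G$ and sum of radii less than $\tau$. Every component of $Q^\circ\sm\Gamma$ that meets $G$ contains one of them.
\item[(b)] The zeros of $q$ in $Q$ are simple and are the centers of the discs of $\sE$.
\item[(c)] $\bigl|d^{-1}\log|q(z)|-\int_G\log|z-\zeta|\,dA(\zeta)\bigr|<\tau$ for all $z\in Q'$.
\item[(d)] If $x\in Q'$ and $D(x,\eta)\subset G$, then some rational function $f$ with poles off $Q'$ satisfies $\|f\|_{Q'}\leq2$ and $|f'(x)|>1/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a large integer, and put $d=N^2$ and $\sigma=N^{-2}(\log N)^{-1/2}$. The points of $D$ at distance at most $\sigma$ from $\partial Q\cup\Gamma$ form a set of area $O(\sigma)$. For large $N$ this area is less than $N^{-2}$, so some translate of the lattice $N^{-1}(\Z+i\Z)$ misses the set. Let $Z$ be the part of this translate lying in $G$, and put
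\[
q(z)=\prod_{a\in Z}(z-a),\qquad \sE=\{D(a,\sigma):a\in Z\cap Q\}.
\]
Then $\sE$ is admissible, (b) holds, and $|z-a|\geq\sigma$ for all $z\in Q'$ and $a\in Z$.

A closed disc of radius $t\geq1/(2N)$ contains at most $16t^2N^2$ lattice points. So the sum of the radii is at most $16\sigma N^2$, which tends to $0$. Also, any given nonempty open set meets the lattice once $N$ is large. Thus (a) holds for large $N$.

For any $z$, at most one lattice point $a$ has $|z-a|<1/(2N)$. Applying the count above to the annuli $2^{-k-1}t<|z-a|\leq2^{-k}t$ gives
\begin{equation}\label{count}
\sum_{a\in Z,\ 1/(2N)\leq|z-a|\leq t}\frac1{|z-a|}\leq64\,tN^2\qquad(t>0).
\end{equation}

For (c), let $0<t<1$ and $k_t(\zeta)=\log\max\{|\zeta|,t\}$. The difference $k_t(\zeta)-\log|\zeta|$ lies between $0$ and $t/|\zeta|$ and vanishes for $|\zeta|\geq t$. Hence, for $z\in Q'$, replacing $\log|\cdot|$ by $k_t$ changes the integral in (c) by at most $2\pi t^2$. By \eqref{count}, it changes $N^{-2}\sum_{a\in Z}\log|z-a|$ by at most $64t^2+N^{-2}\log(1/\sigma)$. Since $k_t$ is Lipschitz and $\partial G$ has area zero, the Riemann sums $N^{-2}\sum_{a\in Z}k_t(z-a)$ tend to $\int_Gk_t(z-\zeta)\,dA(\zeta)$ uniformly on $\od$. Taking first $t$ small and then $N$ large gives (c).

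For (d), set
\[
f(z)=-\sum_{a\in Z}\frac{(x-a)^2}{|x-a|^2}\,\frac{\sigma}{z-a}.
\]
By \eqref{count} with $t=2$, we have $\|f\|_{Q'}\leq1+128\sigma N^2\leq2$ for large $N$. Let $a_0$ be a lattice point nearest to $x$. For $1\leq k\leq\eta N/3$, the $8k$ lattice points on the boundary of the square with center $a_0$ and side $2k/N$ are at distance less than $3k/N$ from $x$, and so belong to $Z$. Therefore
\[
f'(x)=\sigma\sum_{a\in Z}\frac1{|x-a|^2}\geq\frac89\,\sigma N^2\sum_{1\leq k\leq\eta N/3}\frac1k\geq\frac{8\log(\eta N/3)}{9\sqrt{\log N}}.
\]
The right side is independent of $x$ and tends to infinity with $N$.
\end{proof}

\section{The construction}\label{construction}

Fix $0<r<1$ and a closed, nowhere dense set $\Lambda\subset\partial D$, which we may assume is nonempty. Put
\[
\vep=r/7,\qquad\vep_n=2^{-n-1}\vep,\qquad e_n=\vep_0+\cdots+\vep_n<\vep,
\]
and let $\omega_n(z)=\exp(n/\dist(z,\Lambda))$ for $z\notin\Lambda$.

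We will choose finite cheeses $\od=K_0\supset K_1\supset\cdots$, grids $\Gamma_n$ of order $n$, and, for $n\geq1$, integers $d_n\geq2$ and polynomials $q_n$ without zeros on $K_n$. These determine Riemann surfaces $S_0=\C$ and
\[
S_n=\{(z,w_1,\ldots,w_n)\in\C^{n+1}:w_j^{d_j}q_j(z)=1\text{ for }1\leq j\leq n\}.
\]
(The surfaces are what allow Theorems~\ref{main} and~\ref{C2} to be proved together.) For $k\leq n$ let $\pi_{k,n}:S_n\to S_k$ be the coordinate projection, and write $\pi_n=\pi_{0,n}$. The map $\pi_n$ is a finite unbranched covering of the complement of the zero set of $q_1\cdots q_n$. Put $X_n=\pi_n^{-1}(K_n)$.

An \emph{$n$-cell} is a component of $\pi_n^{-1}(K_n^\circ\sm\Gamma_n)$. There are finitely many $n$-cells, and their closures cover $X_n$. For a function $F$ holomorphic on $S_n$ off a finite set, let $\Res F$ be the sum of the residues of the form $F\,dz$, and let
\[
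F^*(z)=\sum_{u\in\pi_n^{-1}(z)}|F(u)|.
\]

The inductive hypothesis at stage $n$ is as follows. The surface $S_n$ is connected. The grid $\Gamma_n$ has $m_n$ lines, misses $\Lambda$, and is $\delta_n$-transverse to $K_n$, where $0<\delta_n<1/2$. A set $W_n\subset D$ is given that is a finite union of closed discs with sum of diameters less than $2^{-n-1}$. Finally, to each $n$-cell $U$ is attached a function $F_U$, holomorphic on $S_n$ off a finite subset of $U$, such that
\begin{gather}
\frac1{2\pi}\int_{\partial K_n}F_U^*\,|dz|\leq1+3e_n,\label{mass}\\
|\Res F_U|\leq e_n,\qquad|\Res(zF_U)-1|\leq e_n,\label{res}\\
m_n\delta_n(F_U^*+\omega_n)<\vep_{n+1}\quad\text{on }\Gamma_n\cap K_n.\label{budget}
\end{gather}

To begin, let $W_0=\emptyset$, and choose, as in Step~1 below, a grid $\Gamma_0$ that misses $\Lambda$ and has no line tangent to $\partial D$. For each $0$-cell $U$, Lemma~\ref{push}, applied with the connected open set $D$, gives a function $F_U$ holomorphic off one point of $U$ with $|F_U-z^{-2}|<\vep_0$ on $\partial D$. Then \eqref{mass} and \eqref{res} hold, and the remaining requirements hold for small $\delta_0$. We now pass from stage $n$ to stage $n+1$.

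\medskip
\emph{Step 1: the next grid.}
Choose a grid $\Gamma_{n+1}$ of order $n+1$ that misses $W_n\cup\Lambda$, shares no line with $\Gamma_n$, and has no line tangent to a circle of $\partial K_n$. To see that this is possible, consider the parameter $b$ of the grid. By the bound on the diameters, the values of $\re b$ for which the vertical lines miss $W_n$ form a nonempty open set. The other requirements on the vertical lines exclude only a nowhere dense set of values. The same applies to $\im b$.

\medskip
\emph{Step 2: moving the singularities.}
Let $\mathscr V$ be the finite set of components of $\pi_n^{-1}(K_n^\circ\sm\Gamma_{n+1})$. For $V\in\mathscr V$, the set $\pi_n(V)$ is a component of $K_n^\circ\sm\Gamma_{n+1}$. It is not contained in $W_n$. For otherwise its closure would miss $\Gamma_{n+1}$, so it would be open and closed in $K_n^\circ$, and then $K_n^\circ$ would lie in the compact subset $W_n$ of $D$. Choose $p_V\in V$ with $\pi_n(p_V)\notin W_n\cup\Gamma_n$, and put
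\[
P=\{\pi_n(p_V):V\in\mathscr V\}.
\]

The point $p_V$ lies in an $n$-cell $U=U(V)$. By Lemma~\ref{push}, we can approximate $F_U$ on the compact set $X_n\sm U$ by a function $\Phi_V$ holomorphic on $S_n\sm\{p_V\}$. The set $K_n\sm\pi_n(U)$ contains $\partial K_n$ and $\Gamma_n\cap K_n$, so a close enough approximation satisfies
\begin{gather}
(\Phi_V-F_U)^*\leq\vep_{n+1}\quad\text{on }K_n\sm\pi_n(U),\label{close}\\
\frac1{2\pi}\int_{\partial K_n}(\Phi_V-F_U)^*\,|dz|\leq\vep_{n+1},\label{closeint}
\end{gather}
and, by \eqref{budget},
\begin{equation}\label{budget2}
m_n\delta_n(\Phi_V^*+\omega_n)<\vep_{n+1}
\end{equation}
on $\Gamma_n\cap K_n$. The functions $\Phi_V^*+\omega_n$ are continuous on $K_n\sm(P\cup\Lambda)$. Hence \eqref{budget2} holds, for all $V$, on a neighborhood $O$ of $\Gamma_n\cap K_n$ in $K_n$ that misses $P\cup\Lambda$.

\medskip
\emph{Step 3: the choice of $\delta_{n+1}$.}
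Since $\Gamma_{n+1}$ misses $P\cup\Lambda$, we can choose $0<\delta_{n+1}<1/2$ so small that $\Gamma_{n+1}$ is $\delta_{n+1}$-transverse to $K_n$ and, for all $V$,
\begin{equation}\label{budget3}
m_{n+1}\delta_{n+1}(\Phi_V^*+\omega_{n+1})<\vep_{n+2}\quad\text{on }\Gamma_{n+1}\cap K_n.
\end{equation}

\medskip
\emph{Step 4: deleting discs along the old grid.}
Write $\beta_j=\beta(\delta_j)$. As $\delta_{n+1}$ is now known, we may set
\begin{equation}\label{gamma}
\gamma_n=\frac{2^{-n-1}}{\beta_0\beta_1\cdots\beta_{n+1}}.
\end{equation}
Apply Lemma~\ref{lines} to $K_n$, $\delta_n$, $\Gamma_n$, $\Gamma_{n+1}$, and $O$, with $h=2^{-n}$ and $\gamma=\gamma_n$. Call the resulting family $\sD_n$, the resulting finite cheese $K_n'$, and the resulting functions $g_{n,\ell}$.

\medskip
\emph{Step 5: deleting discs along a lattice.}
For $0<\eta_{n+1}<2^{-n-2}$ put
\begin{align*}
W_{n+1}&=\bigcup_{p\in P}\od(p,2\eta_{n+1}),\\
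G_{n+1}&=\{z:|z|<1-\eta_{n+1},\ \dist(z,P)>\eta_{n+1}\}.
\end{align*}
Take $\eta_{n+1}$ so small that $W_{n+1}\subset D\sm W_n$, the discs forming $W_{n+1}$ have sum of diameters less than $2^{-n-2}$, and $G_{n+1}$ meets every component of $(K_n')^\circ\sm\Gamma_{n+1}$. The compact set
\[
\{z\in K_n:\dist(z,G_{n+1})\leq\eta_{n+1}/2\}
\]
misses $P\cup\Lambda$. Choose $0<\tau_{n+1}<\eta_{n+1}/2$ so that $\tau_{n+1}(\Phi_V^*+\omega_n)\leq\vep_{n+1}$ on this set for all $V$. Apply Lemma~\ref{lattice} to $K_n'$, $\Gamma_{n+1}$, $G_{n+1}$, $\eta_{n+1}$, and $\tau_{n+1}$. This gives a family $\sE_n$, a finite cheese $K_{n+1}$, a polynomial $q_{n+1}$, and an integer $d_{n+1}$.

The family $\sD_n\cup\sE_n$ is admissible for $(K_n,\Gamma_{n+1})$, so $\Gamma_{n+1}$ is $\delta_{n+1}$-transverse to $K_{n+1}$. The closures of these discs miss $P$. By \eqref{budget2} and the choice of $\tau_{n+1}$,
\begin{equation}\label{cost}
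\sum_{\Delta\in\sD_n\cup\sE_n}r(\Delta)\max_{\ol\Delta}(\Phi_V^*+\omega_n)\leq2\vep_{n+1}\qquad(V\in\mathscr V).
\end{equation}

\medskip
\emph{Step 6: lifting.}
For $V\in\mathscr V$, the set $V'=V\cap\pi_n^{-1}(K_{n+1}^\circ)$ is obtained from $V$ by removing finitely many disjoint closed coordinate discs. It is therefore connected, and it contains $p_V$. By Lemma~\ref{lattice}(a), the set $\pi_n(V)$ contains a disc of $\sE_n$. A slightly larger concentric circle bounds a disc in $K_n$, and so lifts to a closed curve in $V'$. By Lemma~\ref{lattice}(b), the argument of $q_{n+1}$ increases by $2\pi$ along this curve. Continuation along the curve thus permutes all $d_{n+1}$ values of $w_{n+1}$ in a single cycle. It follows that $\widetilde V=\pi_{n,n+1}^{-1}(V')$ is connected. For the same reason $S_{n+1}$, which covers the complement of a finite set in $S_n$, is connected.

The sets $\widetilde V$ are open and disjoint, and their union is $\pi_{n+1}^{-1}(K_{n+1}^\circ\sm\Gamma_{n+1})$. Hence they are exactly the $(n+1)$-cells. Call $U(V)$ the \emph{parent} of $\widetilde V$, and define
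\[
F_{\widetilde V}=d_{n+1}^{-1}\,\Phi_V\circ\pi_{n,n+1}.
\]
The singularities of this function lie over $p_V$, and hence in $\widetilde V$. We have $F_{\widetilde V}^*=\Phi_V^*$ on $K_{n+1}\sm P$ and $\Res(z^jF_{\widetilde V})=\Res(z^j\Phi_V)$ for $j=0,1$. Now \eqref{mass} at stage $n+1$ follows from \eqref{closeint} and \eqref{cost}. Condition \eqref{res} follows from \eqref{closeint} and the residue theorem on $X_n$. Condition \eqref{budget} is \eqref{budget3}. This completes the induction.

\medskip
Let $\{D_k\}$ enumerate the discs of all the families $\sD_n$ and $\sE_n$, and put
\[
K=\bigcap K_n=\od\sm\bigcup D_k.
\]
The closures of the $D_k$ are pairwise disjoint and lie in $D$. Since each family is finite and $\omega_n\geq1$, inequality \eqref{cost} yields
\begin{equation}\label{radii}
\sum r(D_k)\leq\vep,\qquad\sum r(D_k)\exp\bigl(\nu/\dist(D_k,\Lambda)\bigr)<\infty\quad(\nu>0).
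\end{equation}

We will need to know that the functions $F_U$ are uniformly bounded away from their cells.

\begin{lemma}\label{bound}
For each $t>0$ there are constants $C_t$ and $n_t$ with the following property. If $n\geq n_t$, $U$ is an $n$-cell, and $x\in\pi_n(\ol U)$, then $F_U^*\leq C_t$ on $K_n\sm D(x,t)$.
\end{lemma}

\begin{proof}
Choose $m=n_t$ with $3\cdot2^{-m}\leq t/2$. Put $U_n=U$, and for $j<n$ let $U_j$ be the parent of $U_{j+1}$. The set $\pi_j(U_j)$ has diameter at most $\sqrt2\,2^{-j}$ and meets $\pi_{j+1}(U_{j+1})$. Consequently $\pi_j(U_j)\subset D(x,t/2)$ for $m\leq j\leq n$.

Let $z\in K_n\sm D(x,t)$. By \eqref{close}, $F^*_{U_{j+1}}(z)\leq F^*_{U_j}(z)+\vep_{j+1}$ for $m\leq j<n$. Thus $F_U^*(z)\leq F_{U_m}^*(z)+\vep$. The point $z$ belongs to the compact set of points of $K_m$ at distance at least $t/2$ from $\pi_m(U_m)$, on which $F_{U_m}^*$ is bounded. As there are only finitely many $m$-cells, the lemma follows.
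\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{prescribed}}\label{proofs}

For a nonempty compact set $K'\subset K$, let
\[
X(K')=\{(z,w_1,w_2,\ldots):z\in K',\ w_j^{d_j}q_j(z)=1\text{ for all }j\},
\]
a compact metrizable space in the product topology. For $u\in X(K')$, let $u_n$ be its projection to $X_n$. Let $\mathscr A(K')$ be the algebra of polynomials in $w_1,w_2,\ldots$ whose coefficients are rational functions of $z$ with poles off $K'$. Let $B(K')$ be the uniform algebra on $X(K')$ that these functions generate. Since $z$ maps $X(K')$ onto $K'$, we may regard $R(K')$ as a closed subalgebra of $B(K')$.

The next lemma is the source of all our assertions that strong regularity fails. The extra discs in it are needed only for Theorem~\ref{prescribed}.

\begin{lemma}\label{key}
Let $x\in K$. Let $\{\Delta_j\}$ be a countable, possibly empty, family of open discs, and suppose that there are numbers $t_j>0$ with
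\[
\dist(x,\Delta_j)\geq t_j\qquad\text{and}\qquad\sum r(\Delta_j)C_{t_j}\leq\vep.
\]
Put $K'=K\sm\bigcup\Delta_j$. If $y\in X(K')$ lies over $x$ and $f\in B(K')$ vanishes on a neighborhood of $y$, then $\|(z-x)-f\|_{X(K')}\geq1-r$.
\end{lemma}

\begin{proof}
For each $n$ choose an $n$-cell $U_n$ whose closure contains $y_n$, and write $F_n=F_{U_n}$. The sets $\pi_n(\ol{U_n})$ contain $x$, and their diameters tend to $0$. So if $f\in\mathscr A(K')$ and $n$ is large, then $f$ is a meromorphic function on $S_n$ without poles in $U_n$. Let $L_n(f)$ be the sum of the residues of $fF_n\,dz$ at points of $U_n$.

Suppose $k\geq0$ and $t>0$ are such that $q_1\cdots q_k$ has no zeros on $\od(x,t)$. Let $\Sigma$ be the sheet of $S_k$ over $\od(x,t)$ that contains $y_k$, and put
\[
N(k,t)=\{u\in X(K'):u_k\in\Sigma\}.
\]
Every neighborhood of $y$ contains a set of this form. We claim that, for $f\in\mathscr A(K')$,
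\begin{align}
\limsup_{n\to\infty}|L_n(f)|&\leq(1+4\vep+tC_t)\,\|f\|_{N(k,t)},\label{loc}\\
\limsup_{n\to\infty}|L_n(f)|&\leq(1+4\vep)\,\|f\|_{X(K')}.\label{glob}
\end{align}

Choose $h\geq k$ so that $f$ involves only $z,w_1,\ldots,w_h$, and let $b>\|f\|_{N(k,t)}$. For $m\geq h$ put
\[
Q_m=\bigl(K_m\cap\od(x,t)\bigr)\sm\bigcup_{j\leq m}\Delta_j,\qquad T_m=\pi_h^{-1}(Q_m)\cap\pi_{k,h}^{-1}(\Sigma).
\]
The compact sets $Q_m$ decrease to $K'\cap\od(x,t)$, and the compact sets $T_m$ decrease to the projection of $N(k,t)$ in $S_h$. Hence we can fix $m$ so that the coefficients of $f$ have no poles on $Q_m$ and $|f|\leq b$ on $T_m$.

For $n\geq m$ consider the open set
\[
\Omega=\bigl(K_n^\circ\cap D(x,t)\bigr)\sm\bigcup_{j\leq m}\ol{\Delta_j}.
\]
It is bounded by finitely many circular arcs, and its closure lies in $Q_m$. For large $n$ it contains $\pi_n(U_n)$. Also, for large $n$ the connected set $\pi_{k,n}(\ol{U_n})$ contains $y_k$ and lies over $D(x,t)$, so it is contained in $\Sigma$. Define
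\[
\Theta(z)=\sum\bigl\{f(u)F_n(u):u\in\pi_n^{-1}(z),\ \pi_{k,n}(u)\in\Sigma\bigr\}.
\]
This function extends holomorphically to a neighborhood of $\ol\Omega$, apart from finitely many singularities in $\Omega$. The sum of its residues there is $L_n(f)$, and $|\Theta|\leq bF_n^*$ on $\partial\Omega$. The boundary of $\Omega$ is contained in the union of $\partial K_n$, the sets $K_n\cap\partial\Delta_j$ with $j\leq m$, and $K_n\cap\partial D(x,t)$. So for large $n$, the residue theorem, \eqref{mass}, and Lemma~\ref{bound} give
\[
|L_n(f)|\leq\frac b{2\pi}\int_{\partial\Omega}F_n^*\,|dz|\leq b\Bigl(1+3\vep+\sum_{j\leq m}r(\Delta_j)C_{t_j}+tC_t\Bigr).
\]
This proves \eqref{loc}. When $k=0$ and $t=3$, we have $N(k,t)=X(K')$, and the last term is absent because $\partial D(x,3)$ misses $K_n$. This proves \eqref{glob}.

Let $L(f)$ be the limit of $L_n(f)$ along a fixed free ultrafilter on $\Z_+$. Then $L$ is linear. By \eqref{glob}, $L(f)$ depends only on the values of $f$ on $X(K')$, and $L$ extends to a functional on $B(K')$ of norm at most $1+4\vep$. By \eqref{loc} and continuity,
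\[
|L(f)|\leq(1+4\vep+tC_t)\|f\|_{N(k,t)}\qquad(f\in B(K')).
\]
Thus $L(f)=0$ whenever $f$ vanishes near $y$. On the other hand, $|L(z-x)|\geq1-2\vep$ by \eqref{res}. For $f$ vanishing near $y$ we conclude that
\[
\|(z-x)-f\|_{X(K')}\geq\frac{1-2\vep}{1+4\vep}\geq1-6\vep>1-r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the set constructed in Section~\ref{construction}. The assertions about the discs have been verified there.

(i) We check \eqref{sep}. Let $x\neq y$ be points of $K$. One of the four functions $\pm\re z$, $\pm\im z$, call it $\xi$, satisfies $\xi(y)<\xi(x)$. Choose $m\geq1$ with $8\cdot2^{-m}<\xi(x)-\xi(y)$. Put $t_{m-1}=\xi(y)$, and for $n\geq m$ choose $t_n$ so that
\[
3\cdot2^{-n}\leq t_n-t_{n-1}\leq4\cdot2^{-n}
\]
and $\ell_n=\{\xi=t_n\}$ is a line of $\Gamma_n$. This is possible because parallel lines of $\Gamma_n$ are $2^{-n}$ apart, and the inequalities force $\xi(y)<t_n<\xi(x)$, so that $\ell_n$ meets $\od$. The limit $t$ of the $t_n$ is less than $\xi(x)$.

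By Step~4, one of the functions $g_{n,\ell_n}$ and $1-g_{n,\ell_n}$ restricts to a function $g_n\in R(K)$ with $\|g_n\|_K\leq\beta_n$, $\|1-g_n\|_K\leq\beta_n$, and
\[
|g_n|\leq\gamma_n\ \text{ where }\xi\geq t_n+2^{-n},\qquad|1-g_n|\leq\gamma_n\ \text{ where }\xi\leq t_n-2^{-n}.
\]
Put $f_n=g_m\cdots g_n$. Since $t_n+2^{-n}\leq t_{n+1}-2^{-n-1}$, at each point of $K$ either $|g_n|\leq\gamma_n$ or $|1-g_{n+1}|\leq\gamma_{n+1}$. By \eqref{gamma},
\[
\|f_n-f_{n+1}\|_K\leq\beta_m\cdots\beta_{n-1}\max\{\gamma_n\beta_{n+1},\,\beta_n\gamma_{n+1}\}\leq2^{-n-1}.
\]
So $f_n$ converges to some $f\in R(K)$. Where $\xi\geq t$ we have $|f_n|\leq\beta_m\cdots\beta_{n-1}\gamma_n\leq2^{-n-1}$, and hence $f\in J_x$. Since $|1-g_n(y)|\leq2^{-n-1}$ for all $n\geq m$, we have $f(y)\neq0$.

(ii) A function in $J_x$, regarded as an element of $B(K)$, vanishes near every point over $x$. Apply Lemma~\ref{key} with the empty family of discs.

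(iii) It suffices to show that for each $x\in K$ the functional $f\mapsto f'(x)$ is unbounded on the rational functions with poles off $K$. For $x\in\partial D$, consider the powers of $z$. Let $x\in K\cap D$. Since $W_n\cap W_{n+1}=\emptyset$ for all $n$, there are infinitely many $n$ with $x\notin W_n$ and $|x|<1-2\eta_n$. For these $n$ we have $D(x,\eta_n)\subset G_n$. Lemma~\ref{lattice}(d) then gives a rational function $f$ with poles off $K$ such that $\|f\|_K\leq2$ and $|f'(x)|>1/\tau_n$. As $\tau_n\to0$, the functional is unbounded.

(iv) By (iii), $M_x^2$ is dense in $M_x$, and hence so is every power of $M_x$. By (ii), none of these powers can lie in $\ol{J_x}$. By (i), the algebra $R(K)/\ol{J_x}$ has just one maximal ideal. If this algebra were finite dimensional, that ideal would be nilpotent, contrary to what has just been shown.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
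We obtain strong regularity off $E$ by the method of \cite[Section~5]{I1}. Cover $K\sm E$ by countably many open discs $O_1,O_2,\ldots$ whose closures miss $E$, and let $2t_i=\dist(\ol{O_i},E)$. By Theorem~\ref{sharper}, there is a countable family $\mathscr F_i$ of open discs with
\[
\sum_{\Delta\in\mathscr F_i}r(\Delta)<\min\Bigl\{\frac{t_i}2,\ \frac{2^{-i}\vep}{C_{t_i}+e^{i/t_i}}\Bigr\}
\]
such that $R(\ol{O_i}\sm\bigcup\mathscr F_i)$ is strongly regular at every point. Discard the discs of $\mathscr F_i$ that miss $\ol{O_i}$. Those remaining are at distance at least $t_i$ from $E$. Let $K_E$ be the result of deleting the discs of all the $\mathscr F_i$ from $K$. Then $E\subset K_E$, and the discs deleted from $\od$ have sum of radii at most $2\vep<r$. Since $K_E\subset K$, the algebra $R(K_E)$ is normal.

Lemma~\ref{key} applies at each $x\in E$ and shows that $R(K_E)$ is not strongly regular there. If $x\in K_E\sm E$, choose $i$ with $x\in O_i$, and put $N=K_E\cap\ol{O_i}$. By Lemma~\ref{subset}, $R(N)$ is strongly regular at $x$. For $a\notin N$, the function $1/(z-a)$ either belongs to $R(K_E)$ or is a uniform limit of polynomials on $\ol{O_i}$. So $R(K_E)|N$ is dense in $R(N)$, and Theorem~\ref{local} shows that $R(K_E)$ is strongly regular at $x$.

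Finally, for $\lambda\in E\cap\Lambda$, the hypothesis of Lemma~\ref{inner} holds by \eqref{radii} and the bounds on the families $\mathscr F_i$. This gives (iii).
\end{proof}

\section{Normal peak point algebras that are nowhere strongly regular}\label{peak}

Throughout this section, $\widetilde X=X(K)$ and $B=B(K)$.

\begin{lemma}\label{B}
The algebra $B$ is normal, every point of $\widetilde X$ is a peak point for $B$, and $B$ is strongly regular at no point.
\end{lemma}

\begin{proof}
The last assertion is contained in Lemma~\ref{key}.

A character $\phi$ of $B$ restricts on $R(K)$ to evaluation at some $x\in K$, and $\phi(w_j)^{d_j}q_j(x)=1$ for all $j$. So $\phi$ is evaluation at the point $(x,\phi(w_1),\phi(w_2),\ldots)$, and $B$ is natural.

We verify \eqref{sep} for distinct points $y,y'\in\widetilde X$. If they lie over different points of $K$, a function in $R(K)$ will serve. Suppose that both lie over $x$, and choose $j$ with $w_j(y)\neq w_j(y')$. Let $\Delta$ be a disc centered at $x$ whose closure contains no zero of $q_j$, and let $\psi$ be the branch of $q_j^{-1/d_j}$ near $\ol\Delta$ with $\psi(x)=w_j(y)$. Choose $\varphi\in R(K)$ with $\varphi(x)=1$ and $\varphi=0$ off $\Delta$. Since $\psi$ is a uniform limit of polynomials on $\ol\Delta$, the function $\varphi(z)(w_j-\psi(z))$, extended by zero, is in $B$. It is nonzero at $y'$. It vanishes near $y$, because there $w_j/\psi(z)$ is continuous with values among the $d_j$th roots of unity. Thus $B$ is normal.

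The area of $D\sm G_n$ tends to $0$, and
\[
\int_D\log|z-\zeta|\,dA(\zeta)=\frac\pi2(|z|^2-1)\qquad(z\in\od).
\]
The integrands are bounded in $L^2(D)$ uniformly in $z$. Hence Lemma~\ref{lattice}(c) shows that
\[
|w_n|=|q_n(z)|^{-1/d_n}\longrightarrow\exp\Bigl[\frac\pi2(1-|z|^2)\Bigr]
\]
uniformly on $\widetilde X$. Let $y\in\widetilde X$ lie over $x$, and let $\mu$ be a probability measure representing $y$. The functions $h_n=w_n\exp(\pi\bar xz)$ are in $B$, and $|h_n|$ tends uniformly to $\exp[\frac\pi2(1+|x|^2-|z-x|^2)]$. Passing to the limit in the inequality $|h_n(y)|\leq\int|h_n|\,d\mu$ gives
\[
1\leq\int\exp\Bigl[-\frac\pi2|z-x|^2\Bigr]\,d\mu.
\]
So $\mu$ is concentrated on the fiber over $x$. On that fiber $|w_j|$ has the constant value $|w_j(y)|$, while $\int w_j\,d\mu=w_j(y)$. Therefore $w_j=w_j(y)$ almost everywhere, for each $j$. Thus $\mu$ is the point mass at $y$, and $y$ is a peak point.
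\end{proof}

\begin{proof}[Proof of Theorem~\ref{C2}]
Let $s_j>0$ be a lower bound for the distance between two different values of $w_j$ over the same point of $K$. Choose positive numbers $c_j$ decreasing so rapidly that
\[
R_j=\sum_{i>j}c_i\|w_i\|_{\widetilde X}<c_js_j/10\qquad(j\geq1).
\]
Put $v_j=\sum_{i\leq j}c_iw_i$ and $v=\lim v_j\in B$. If two points of $X_j$ over the same point of $K$ first differ in the coordinate $w_i$, then the values of $v_j$ at these points differ by at least
\begin{equation}\label{gap}
c_is_i-2R_i>8R_i\geq8R_j.
\end{equation}
Since $|v-v_j|\leq R_j$, the map $\Psi=(z,v)$ is injective, and so is a homeomorphism of $\widetilde X$ onto a compact set $X\subset\C^2$. By Lemma~\ref{B}, it suffices to show that $A=\{f\circ\Psi:f\in R(X)\}$ equals $B$. We have $A\subset B$ because $B$ is natural, and clearly $R(K)\subset A$. It remains to show that each $w_j$ is in $A$.

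Fix $j$ and $x\in K$, and let $a_1,\ldots,a_s$ be the values of $v_j$ over $x$. By \eqref{gap}, the discs $\od(a_i,2R_j)$ are disjoint. Let $\Delta$ be a disc centered at $x$ so small that $q_1\cdots q_j$ has no zeros on $\ol\Delta$ and $|v_j-a_i|\leq R_j$ on the $i$th sheet of $S_j$ over $\ol\Delta$. At points of $\widetilde X$ over that sheet, $v$ lies in $\od(a_i,2R_j)$. So on the part of $\widetilde X$ over $\ol\Delta$,
\[
w_j=\sum_{i=1}^s\psi_i(z)\chi_i(v),
\]
where $\psi_i$ is a branch of $q_j^{-1/d_j}$ and $\chi_i$ is the characteristic function of $\od(a_i,2R_j)$. By Runge's theorem, $w_j$ is a uniform limit there of polynomials in $z$ and $v$. Hence $\varphi w_j\in A$ for every $\varphi\in R(K)$ vanishing off $\Delta$. A partition of unity in $R(K)$ now gives $w_j\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chains}]
Let $Y$ be the product of countably many copies of $\widetilde X$, with projections $p_1,p_2,\ldots$, and let $A$ be the uniform algebra on $Y$ generated by the functions $f\circ p_j$, $f\in B$. A character of $A$ is a point evaluation on each copy of $B$, so $A$ is natural. Two distinct points of $Y$ differ in some coordinate, so \eqref{sep} passes from $B$ to $A$. Thus $A$ is normal.

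Fix $y=(y^1,y^2,\ldots)\in Y$. If $f_j\in B$ peaks at $y^j$, then $\sum2^{-j}f_j\circ p_j$ peaks at $y$. Let $\iota_j:\widetilde X\to Y$ send $u$ to the point obtained from $y$ by replacing $y^j$ with $u$. Then $f\mapsto f\circ\iota_j$ is a continuous homomorphism of $A$ into $B$. For $P\subset\Z_+$ put
\[
H^y_P=\{f\in M_y:f\circ\iota_j\in\ol{J_{y^j}}\text{ for all }j\in P\}.
\]
This is a closed ideal lying between $J_y$ and $M_y$, so it is primary. By Lemma~\ref{B}, we can choose $g_j\in M_{y^j}\sm\ol{J_{y^j}}$ in $B$. The function $g_j\circ p_j$ belongs to $H^y_P$ exactly when $j\notin P$. It follows that $H^y_P\supset H^y_{P'}$ if and only if $P\subset P'$.

For the last assertion, enumerate the positive rational numbers as $\rho_1,\rho_2,\ldots$, and assign to each $\rho\geq0$ the ideal $H^y_P$ with $P=\{j:\rho_j<\rho\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R. F. Basener, \emph{On rationally convex hulls}, Trans. Amer. Math. Soc. \textbf{182} (1973), 353--381.

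\bibitem{Br} A. Browder, \emph{Introduction to Function Algebras}, Benjamin, New York, 1969.

\bibitem{Cole} B. J. Cole, \emph{One-point parts and the peak point conjecture}, Ph.D. dissertation, Yale University, 1968.

\bibitem{CGI} B. J. Cole, S. N. Ghosh, and A. J. Izzo, \emph{A hull with no nontrivial Gleason parts}, Indiana Univ. Math. J. \textbf{67} (2018), 739--752.

\bibitem{F} J. F. Feinstein, \emph{A nontrivial, strongly regular uniform algebra}, J. London Math. Soc. (2) \textbf{45} (1992), 288--300.

\bibitem{FH1} J. F. Feinstein and M. J. Heath, \emph{Regularity and amenability conditions for uniform algebras}, Contemp. Math. \textbf{435} (2007), 159--169.

\bibitem{FH2} J. F. Feinstein and M. J. Heath, \emph{Swiss cheeses, rational approximation and universal plane curves}, Studia Math. \textbf{196} (2010), 289--306.

\bibitem{FI} J. F. Feinstein and A. J. Izzo, \emph{Weakly strongly regular uniform algebras}, arXiv:2501.15750.

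\bibitem{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, New York, 1981.

\bibitem{G} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, Englewood Cliffs, NJ, 1969.

\bibitem{I1} A. J. Izzo, \emph{A normal uniform algebra that fails to be strongly regular at a peak point}, Pacific J. Math. \textbf{331} (2024), 77--97; arXiv:2308.13951.

\bibitem{I2} A. J. Izzo, \emph{A sharper Swiss cheese}, arXiv:2211.14684.

\bibitem{Ko} T. W. K\"orner, \emph{A cheaper Swiss cheese}, Studia Math. \textbf{83} (1986), 33--36.

\bibitem{McK} R. McKissick, \emph{A nontrivial normal sup norm algebra}, Bull. Amer. Math. Soc. \textbf{69} (1963), 391--395.

\bibitem{S} E. L. Stout, \emph{The Theory of Uniform Algebras}, Bogden \& Quigley, Tarrytown-on-Hudson, NY, 1971.

\bibitem{W1} J. Wermer, \emph{Bounded point derivations on certain Banach algebras}, J. Funct. Anal. \textbf{1} (1967), 28--36.

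\bibitem{W2} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\end{thebibliography}

\end{document}
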